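\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\avg}{avg}
\newcommand{\eps}{\varepsilon}

\title{Colorings of $k$-sets with low discrepancy:\\ a short and explicit proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $R_k(m;\delta)$ be the least $N$ for which, however the $k$-subsets of an $N$-set are colored with two colors, some $m$-set has at least $\frac{1+\delta}2\binom mk$ of its $k$-subsets in one color. We give a short proof of the following theorem.
{\it For all integers $2400\leq n\leq k$,}
\[
R_k(k+n;2^{-n/300})>\tw_{\lfloor k/n\rfloor}(2).
\]
Pudl\'ak and R\"odl proved such a bound for $c\log k\leq n\leq k/4$, using a partly random coloring. The coloring given here is explicit, and its analysis needs only the triangle inequality and a ratio of two binomial coefficients.
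\end{abstract}

\section{Introduction}

By Ramsey's theorem~\cite{ramsey}, if $N$ is large in terms of $k$ and $m$, then each two-coloring of the $k$-subsets of $[N]=\{1,\dots,N\}$ is constant on the $k$-subsets of some $m$-set. The least such $N$ is denoted by $R_k(m)$. For $k\geq 3$ and large $m$ it lies between $\tw_{k-1}(\Omega(m^2))$ and $\tw_k(O(m))$, where $\tw_1(x)=x$ and $\tw_{j+1}(x)=2^{\tw_j(x)}$; see~\cite{EHR,ER}.

One may ask only for an $m$-set on which one of the colors prevails. For $0<\delta\leq1$, let $R_k(m;\delta)$ be the least $N$ such that each two-coloring of the $k$-subsets of $[N]$ admits an $m$-set with at least $\frac{1+\delta}2\binom mk$ of its $k$-subsets in the same color. The main theorem of Pudl\'ak and R\"odl~\cite{PR} says that there are constants $c$, $k_0$ and $\eps>0$ such that
\begin{equation}\label{e-PR}
R_k(k+n;2^{-\eps n})\geq\tw_{\lfloor k/n\rfloor}(2)
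\qquad\text{for $k\geq k_0$ and $c\log k\leq n\leq k/4$.}
\end{equation}
The purpose of this note is to give a simple proof of this theorem, in a stronger form.

\begin{theorem}\label{t-main}
For all integers $2400\leq n\leq k$,
\[
R_k(k+n;2^{-n/300})>\tw_{\lfloor k/n\rfloor}(2).
\]
\end{theorem}

This contains~\eqref{e-PR}, with $\eps=1/300$, $c=2400$ and $k_0=3$. Since $n$ no longer has to grow with $k$, the tower can have height linear in $k$, where \eqref{e-PR} stops at height of order $k/\log k$. We have not optimized the constants.

The function $R_k(m;\delta)$ was first studied for fixed $k$. Erd\H os and Spencer~\cite{ES} showed that it is $2^{\Theta(m^{k-1})}$ when $\delta$ is a small constant, and Conlon, Fox and Sudakov~\cite{CFS} showed that $R_3(m;\delta)\leq 2^{O(m^2)}$ for each fixed $\delta<1$. For $m$ close to $k$, a basic source of lower bounds is the small chromatic number of shift graphs. It was used for Ramsey numbers by Duffus, Lefmann and R\"odl~\cite{DLR} and for extractors by Pudl\'ak and R\"odl~\cite{PR-ext}. More recently it gave tower-type bounds on $R_k(k+1)$ in the work of Pudl\'ak, R\"odl and Wesley~\cite{PRW} and of Bai, Du, Hu, Liu and Wang~\cite{BDHLW}.

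The proof of~\eqref{e-PR} in~\cite{PR} records the shift graph colors of all runs of $l$ consecutive elements of a $k$-set and applies a random function to this record. Its analysis covers most $k$-sets by large cubes, counts the possible images of cubes, and uses concentration inequalities. A separate argument removes a divisibility assumption. None of these steps is needed below.

The closest precursor of our coloring is the second construction in~\cite[Section~4]{PR}. There a $k$-set is cut into disjoint $l$-sets whose shift graph colors are added modulo an odd number, and the sum is analyzed with roots of unity. That construction is explicit, but it requires an odd number of colors and $k>l^7$. We take this plan from~\cite{PR}, together with the observation, also central in~\cite{PRW}, that moving an omitted element across a run shifts the run. We make three changes. First, we leave unused elements on both sides of each run, so that most positions of an omitted element are useful. Second, we add modulo~$4$ and keep the leading bit, which gives two colors. (Sums modulo a power of two were used as extractors by Reshef and Vadhan~\cite{RV}, following Kamp and Zuckerman~\cite{KZ}.) Third, we use a bound that is valid however the omitted elements are distributed, so no exceptional $k$-sets have to be discarded.

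\section{Preliminaries}

We write $\binom Sk$ for the family of $k$-subsets of $S$. The elements of a set of integers are always listed in increasing order, and $i$ is the imaginary unit. For a function $f:\binom{[N]}k\to\mathbb C$ and a set $S\subseteq[N]$ with $|S|\geq k$, put
\[
\avg(f,S):=\binom{|S|}k^{-1}\sum_{X\in\binom Sk}f(X).
\]
If $\gamma$ is a coloring by $-1$ and $1$, the larger color class in $\binom Sk$ has density $\frac12(1+|\avg(\gamma,S)|)$. So our task is to make $|\avg(\gamma,S)|$ small.

\begin{fact}\label{f-mono}
Let $m\geq k$. If $|\avg(f,S)|\leq\delta$ whenever $|S|=m$, then the same holds whenever $|S|\geq m$.
\end{fact}

Indeed, $\avg(f,S)$ is the mean of $\avg(f,S')$ over the $m$-subsets $S'$ of $S$.

\begin{definition}
The \emph{shift graph} $Sh(N,l)$ has vertex set $\binom{[N]}l$. Whenever $x_1<\dots<x_{l+1}$, it has an edge joining $\{x_1,\dots,x_l\}$ to $\{x_2,\dots,x_{l+1}\}$.
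\end{definition}

\begin{lemma}\label{l-shift}
If $l\geq1$ and $N\leq\tw_l(2)$, then $Sh(N,l)$ has an explicit proper coloring with four colors.
\end{lemma}

This is well known. A short proof is included in Section~\ref{s-shift}.

\section{Proof of Theorem~\ref{t-main}}\label{s-main}

\subsection{The idea of the proof}

Theorem~\ref{t-main} will follow by a choice of parameters in the next statement.

\begin{theorem}\label{t-coloring}
Let $k,l,d$ be positive integers with $k\geq 30ld$, and let $N\leq\tw_l(2)$. Then there is an explicit coloring $\gamma:\binom{[N]}k\to\{-1,1\}$ such that
\[
|\avg(\gamma,S)|\leq 3\,(11/12)^d
\]
for every $S\subseteq[N]$ with $|S|\geq k+d$.
\end{theorem}

We cut a $k$-set into blocks of about $3l$ elements and multiply the shift graph colors of their middle thirds, viewing the colors as fourth roots of unity. A $k$-subset of a $(k+d)$-set omits $d$ elements. There are many more than $d$ blocks, so an omitted element is usually the only one in its block. It lies to the left of the middle third about as often as to the right, and these two cases give different colors. The resulting cancellation saves a constant factor per omitted element.

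\subsection{Definition of the coloring}

Write $k=3lr+s$ with $0\leq s<3l$, and note that $r\geq10d$. The \emph{separators} of a $k$-set $X=\{x_1,\dots,x_k\}$ are $x_{3l},x_{6l},\dots,x_{3lr}$. They cut the rest of $X$ into $r$ consecutive \emph{blocks} $B_1,\dots,B_r$ of size $3l-1$, followed by a \emph{tail} of size $s$. The \emph{window} of a $(3l-1)$-set $B=\{b_1,\dots,b_{3l-1}\}$ is the $l$-set
\[
W(B):=\{b_{l+1},\dots,b_{2l}\}.
\]
By Lemma~\ref{l-shift}, there is a proper coloring $\kappa$ of $Sh(N,l)$ with the colors $1,i,-1,-i$. Define
\[
w(X):=\prod_{j=1}^r\kappa(W(B_j)),\qquad
\gamma(X):=\begin{cases}
\phantom{-}1&\text{if }w(X)\in\{1,i\},\\
-1&\text{if }w(X)\in\{-1,-i\}.
\end{cases}
\]
Then $\gamma=\operatorname{Re}\bigl((1-i)w\bigr)$, and therefore
\begin{equation}\label{e-round}
|\avg(\gamma,S)|\leq\sqrt2\,|\avg(w,S)|.
\end{equation}

\subsection{Cancellation in one block}

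For every $t\geq0$ we have
\begin{equation}\label{e-binom}
\binom{3l-1+t}t=\prod_{j=1}^t\frac{3l-1+j}j\leq\frac32\,(2l)^t,
\end{equation}
because the first factor is $3l$ and each later one is at most $(3l+1)/2\leq2l$.

\begin{lemma}\label{l-block}
If $T\subseteq[N]$ and $|T|=3l-1+t$ with $t\geq0$, then
\[
\Bigl|\sum_{B\in\binom T{3l-1}}\kappa(W(B))\Bigr|\leq(5l/2)^t.
\]
\end{lemma}

\begin{proof}
For $t=0$ the sum has a single term. For $t\geq2$ it has at most $\frac32(2l)^t\leq(5l/2)^t$ terms, by~\eqref{e-binom}.

Let $t=1$ and $T=\{y_1,\dots,y_{3l}\}$. If $B$ omits one of the first $l$ elements of $T$, its window is $\{y_{l+2},\dots,y_{2l+1}\}$. If it omits one of the last $l$, its window is $\{y_{l+1},\dots,y_{2l}\}$. These two sets are adjacent in $Sh(N,l)$, so their colors $u,v$ are distinct fourth roots of unity, and $|u+v|\leq\sqrt2$. There are $l$ other terms, so the sum has absolute value at most $l|u+v|+l<5l/2$.
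\end{proof}

\subsection{The rest of the proof of Theorem~\ref{t-coloring}}

By Fact~\ref{f-mono}, we may assume that $|S|=k+d$. Group the sets $X\in\binom Sk$ according to their separators. The separators of a group cut the rest of $S$ into consecutive parts $T_1,\dots,T_{r+1}$ of sizes
\[
3l-1+t_1,\ \dots,\ 3l-1+t_r,\ \ s+t_{r+1},
\]
where $t_j\geq0$ and $t_1+\dots+t_{r+1}=d$. The numbers $t_j$ determine the separators, so there are $\binom{r+d}d$ groups.

A member of the group is obtained by choosing a block in each of $T_1,\dots,T_r$ and a tail in $T_{r+1}$, and these choices are independent. Hence the sum of $w(X)$ over the group equals
\[
\binom{s+t_{r+1}}{t_{r+1}}\prod_{j=1}^r\ \sum_{B\in\binom{T_j}{3l-1}}\kappa(W(B)).
\]
As $s\leq3l-1$, the binomial coefficient in front is at most $\frac32(5l/2)^{t_{r+1}}$ by~\eqref{e-binom}. Together with Lemma~\ref{l-block}, this bounds the absolute value of the sum by $\frac32(5l/2)^d$, whatever the $t_j$ are. Moreover,
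\[
\binom{r+d}d\Big/\binom{k+d}d=\prod_{j=1}^d\frac{r+j}{k+j}\leq\Bigl(\frac{r+d}{3lr}\Bigr)^d.
\]
Adding over the groups and dividing by $\binom{k+d}k=\binom{k+d}d$, we get
\begin{equation}\label{e-final}
|\avg(w,S)|\leq\frac32\Bigl(\frac{5l}2\cdot\frac{r+d}{3lr}\Bigr)^d
=\frac32\Bigl(\frac56\Bigl(1+\frac dr\Bigr)\Bigr)^d.
\end{equation}
Since $d/r\leq1/10$, this is at most $\frac32(11/12)^d$, and \eqref{e-round} completes the proof.\qed

\subsection{Proof of Theorem~\ref{t-main} from Theorem~\ref{t-coloring}}

Take $l=\lfloor k/n\rfloor$ and $d=\lfloor n/30\rfloor$, so that $30ld\leq k$ and $d\leq n$. For each $N\leq\tw_l(2)$, Theorem~\ref{t-coloring} gives a coloring $\gamma$ such that every $(k+n)$-set $S\subseteq[N]$ satisfies
\[
|\avg(\gamma,S)|\leq3\,(11/12)^d<3\cdot2^{-d/8}<2^{2-n/240}\leq2^{-n/300}.
\]
Here we used $(12/11)^8>2$, then $d>n/30-1$, and finally $n\geq2400$.\qed

\section{An arbitrary number of colors}

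This section is not needed for Theorem~\ref{t-main}. It shows that the same argument removes the restrictions to an odd number of colors and to $k>l^7$ from the explicit construction of~\cite{PR}.

\begin{theorem}\label{t-colors}
For each integer $c\geq2$ there is $\eta>0$ with the following property. If $k,l,d$ are positive integers, $ld\leq\eta k$ and $N\leq\tw_l(2)$, then there is an explicit $c$-coloring of $\binom{[N]}k$ such that, for every $S\subseteq[N]$ with $|S|\geq k+d$, the density of each color in $\binom Sk$ is within $9(1-\eta)^d$ of $1/c$.
\end{theorem}

\begin{proof}
Put $q=6c$, $\mu=\frac13(1+2\cos\frac\pi q)$ and $\eta=(1-\mu)^2$. Then $\frac56<\mu<1$. Define $r$, the blocks and the windows as in Section~\ref{s-main}. Since $r=\lfloor k/3l\rfloor\geq k/6l$, we have $d/r\leq6\eta\leq1-\mu$. Now let $\kappa$ use the colors $0,1,2,3$, and color $X$ by $\lfloor\sigma(X)/6\rfloor\bmod c$, where
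\[
\sigma(X):=\sum_{j=1}^r\kappa(W(B_j)).
\]
Thus $X$ has color $a$ exactly when $\sigma(X)$ is congruent modulo $q$ to one of $6a,\dots,6a+5$. The density of this color in $\binom Sk$ is therefore
\[
\frac1q\sum_{\omega^q=1}\Bigl(\sum_{h=0}^5\omega^{-6a-h}\Bigr)\avg(\omega^\sigma,S).
\]
The root $\omega=1$ contributes $1/c$, and the other roots with $\omega^6=1$ contribute~$0$.

If $\omega^6\neq1$, then $1,\omega,\omega^2,\omega^3$ are distinct $q$-th roots of unity, so the sum of any two of them has absolute value at most $2\cos\frac\pi q$. The proof of Lemma~\ref{l-block} then applies to $\omega^\kappa$ in place of $\kappa$, with $3\mu l$ in place of $5l/2$. The derivation of~\eqref{e-final} gives
\[
|\avg(\omega^\sigma,S)|\leq\tfrac32\bigl(\mu(1+d/r)\bigr)^d\leq\tfrac32\bigl(\mu(2-\mu)\bigr)^d=\tfrac32(1-\eta)^d.
\]
There are fewer than $q$ such roots, and each has a coefficient of absolute value at most $6/q$.
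\end{proof}

\section{Proof of Lemma~\ref{l-shift}}\label{s-shift}

We use the classical argument for coloring the arcs of a digraph~\cite{HE,PoR}, which also appears in~\cite[Section~5]{PR}. Suppose that $\alpha$ is a proper coloring of $Sh(N,h)$ with $\binom{2t}t$ colors, and name the colors by the $t$-subsets of $[2t]$. Put
\[
\beta(\{x_1,\dots,x_{h+1}\}):=\min\bigl(\alpha(\{x_2,\dots,x_{h+1}\})\setminus\alpha(\{x_1,\dots,x_h\})\bigr).
\]
The difference is nonempty, because the two $t$-sets are distinct. If $x_1<\dots<x_{h+2}$, then $\alpha(\{x_2,\dots,x_{h+1}\})$ contains $\beta(\{x_1,\dots,x_{h+1}\})$ but not $\beta(\{x_2,\dots,x_{h+2}\})$. So $\beta$ is a proper coloring of $Sh(N,h+1)$ with $2t$ colors.

Define even numbers $a_j$ by $a_1=4$ and $a_{j+1}=\binom{a_j}{a_j/2}$. If $N\leq a_l$, we can give the vertices of $Sh(N,1)$ distinct colors from a set of $a_l$ colors. After $l-1$ applications of the step above we have a proper coloring of $Sh(N,l)$ with $a_1=4$ colors.

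It remains to check that $a_l\geq\tw_l(2)$. The two sequences begin with $4,6,20,184756$ and $2,4,16,65536$. From $j=4$ on we even have $a_j\geq2\tw_j(2)$, by induction and the inequality $\binom{2t}t\geq2^{t+1}$ for $t\geq3$.\qed

\section{Conclusions and open problems}

Pudl\'ak and R\"odl~\cite[Section~6]{PR} ask whether, for some $\eps>0$ and $N=\tw_{\lfloor\eps k\rfloor}(2)$, there is a two-coloring of $\binom{[N]}k$ with relative discrepancy $o(1)$ on all sets of size $2k$. Taking $d=\lfloor k/30l\rfloor$ in Theorem~\ref{t-coloring} gives discrepancy $o(1)$ for every tower height $l=o(k)$. Taking $d$ constant gives discrepancy below any fixed $\delta>0$ with height linear in $k$, already on sets of size $k+d$. This does not settle their question: when $l$ is linear in $k$, a $k$-set has only a bounded number of blocks, and our estimate saves only a constant factor.

\end{document}
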